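\documentclass[10pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\renewcommand{\t}{\theta}
\renewcommand{\i}{{\rm i}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}_\t}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ah}{a^{\rm h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sp}{Sp}

\title{A direct proof of the two-scale operator estimates\\ for asymptotically degenerating spectral problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper, Kamotski and Smyshlyaev proved that the solutions of an abstract family of degenerating variational problems are approximated, with a uniform error of order $\ep$, in terms of a limit problem of two-scale type. Their proof passes through a hierarchy of intermediate problems. We prove the same theorem by a single residual estimate, valid for all values of the quasimomentum at once. It rests on an elementary splitting of the test function. Short derivations follow of the approximation by the bivariate resolvent, of the rate of convergence of the spectra and of the description of the limit spectrum. The results are then applied to high-contrast periodic inclusions.
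\end{abstract}

{\bf Keywords:} High-contrast homogenisation, operator error estimates, two-scale limit operator, spectral convergence

\section{Introduction}

\subsection{Background and the results for a model problem}

Consider in $L^2(\RR^n)$ the operator $\cL_\ep=-\nabla\cdot\sigma_\ep(x/\ep)\nabla$, whose periodic coefficient is of order one in a connected matrix and of order $\ep^2$ in isolated inclusions. At this contrast the inclusions resonate, and the limit as $\ep\to0$ retains the microscopic variable. Convergence of the spectrum to a set with gaps was shown by Hempel and Lienau \cite{HeLi}, and by Zhikov \cite{Zh00,Zh05}, who identified this set as the spectrum of a two-scale operator $\cL_0$. Operator-norm estimates with $\ep$-dependent approximating operators were obtained in \cite{ChCo,ChErKi}.

Cooper, Kamotski and Smyshlyaev \cite{CKS} established estimates in terms of $\cL_0$ itself. They showed that
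\begin{equation}\label{intro1}
\big\|(\cL_\ep+I)^{-1}-\mathcal J_\ep^*(\cL_0+I)^{-1}\mathcal P\mathcal J_\ep\big\|_{L^2(\RR^n)\to L^2(\RR^n)}\le C\ep,
\end{equation}
with an explicit isometry $\mathcal J_\ep$ and an orthogonal projection $\mathcal P$, and that the spectra converge locally at the same rate. Both facts come from one abstract theorem, \cite[Theorem 5.9]{CKS}, on the problems
\begin{equation}\label{p}
u_{\ep,\t}\in H,\qquad \ep^{-2}a_\t(u_{\ep,\t},\phi)+b_\t(u_{\ep,\t},\phi)=\langle f,\phi\rangle\qquad\forall\phi\in H,
\end{equation}
in which the kernel $V_\t$ of the form $a_\t$ jumps at $\t=0$. Our purpose is to give a short proof of this theorem (Theorem \ref{main} below) and of its operator and spectral consequences. The statements are due to \cite{CKS}, but no result of that paper is used in the proofs.

\subsection{The approach and its relation to earlier work}

The argument of \cite{CKS} simplifies \eqref{p} in stages. For small $\t$, a coercive subspace is eliminated by an exact corrector. The corrector is then removed from the lower-order terms and linearised, and finally $b_\t$ is frozen at $\t=0$. Each stage has its own variational problem and error estimate, and the remaining values of $\t$ need a separate argument. This scheme has been adapted to convolution-type operators in \cite{CPV} and to anisotropic fibres in \cite{CK}.

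We insert the final approximation directly into \eqref{p}. The residual can be estimated because every test function is the sum of three terms: an element of $V_\t$, an element $\tilde z$ of the space by which the kernel jumps, and a remainder $w$, with
\[
|\t|\,\|\tilde z\|+\|w\|\le C\,a_\t(\phi,\phi)^{1/2}.
\]
The first two terms provide a test function for the limit problem, and every error that is left is of order $\ep$. The splitting need not be unique, so $\t$ need not be small. No exact corrector and no intermediate problem appear.

Estimating the residual of a first-order approximation is a classical device, used for operator estimates by Zhikov and Pastukhova \cite{ZhP}. Bonhomme, Duerinckx and Gloria \cite[Remark 1.7(b)]{BDG} obtain estimates for the high-contrast model from a two-scale expansion in physical space, with an $\ep$-dependent effective system. Expansions carried out fibre by fibre appear in \cite{ChCo,ChDO,LZ}. Inequalities related to our splitting are found for small $\t$ in \cite[Proposition 4.1, Lemma 4.7, Proposition 5.1]{CKS}, and for a particular operator in \cite[Section 2]{CK}. Our contribution is to prove the splitting for all $\t$ directly from the abstract hypotheses, and to show that it makes the hierarchy unnecessary. We do not track constants, nor reprove the intermediate approximations of \cite{CKS}, which hold under fewer hypotheses.

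\subsection{Structure of the article}

Section \ref{s2} lists the hypotheses, and Section \ref{s3} contains the whole proof of the main theorem. Section \ref{s4} treats resolvents and spectra, and Section \ref{s5} the model problem. Appendix \ref{app} shows that the transfer operators entering the statement exist.

\section{The abstract problem and the hypotheses}\label{s2}

Let $H$ be a separable complex Hilbert space, and let $\Theta\subset\RR^n$ be a compact connected set containing a ball $\{|\t|\le r\}$, $r>0$. For $\t\in\Theta$, let $a_\t$ and $b_\t$ be non-negative sesquilinear forms on $H$. We suppose that the norms generated by the inner products $a_\t+b_\t$ are equivalent to that of $H$, uniformly in $\t$. We can therefore work with the single inner product $a_0+b_0$. The norm $\|\cdot\|$, distances and orthogonality in $H$ refer to it, and $\|\cdot\|_*$ is the corresponding norm on the space $H^*$ of bounded antilinear functionals.

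For a form $q$ we put $q[u]=q(u,u)$. The constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ are independent of $\ep\in(0,1)$, of the parameters $\t$, $\xi$, and of the vectors involved. We set
\[
A_{\ep,\t}=\ep^{-2}a_\t+b_\t,\qquad V_\t=\{v\in H: a_\t[v]=0\},\qquad W_0=V_0^\perp .
\]
By the Cauchy--Schwarz inequality, $a_\t(v,u)=0$ for $v\in V_\t$ and $u\in H$. Problem \eqref{p} is uniquely solvable for each $f\in H^*$.

We make the following assumptions. First, for $u,\tilde u\in H$ and $\t\in\Theta$,
\begin{gather}
|a_\t(u,\tilde u)-a_0(u,\tilde u)|\lesssim|\t|\,\|u\|\,\|\tilde u\|,\label{lip}\\
a_0[u]\gtrsim\dist(u,V_0)^2.\tag{H1}\label{H1}
\end{gather}
Next, there is a closed subspace $V_\star\subset H$ such that the family $V^\star_\t$, equal to $V_\t$ for $\t\ne0$ and to $V_\star$ for $\t=0$, satisfies
\begin{equation}\tag{H2}\label{H2}
\dist(v,V^\star_{\t_2})\lesssim|\t_1-\t_2|\,\|v\|,\qquad v\in V^\star_{\t_1},\quad\t_1,\t_2\in\Theta.
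\end{equation}
The spectral gap closes at most quadratically:
\begin{equation}\tag{H3}\label{H3}
a_\t[u]\gtrsim|\t|^2\dist(u,V_\t)^2,\qquad u\in H.
\end{equation}
There are sesquilinear forms $a'_\t$ on $V_0\times H$ and $a''_\t$ on $V_0\times V_0$, homogeneous polynomials in $\t\in\RR^n$ of degrees one and two respectively, such that for $v,\tilde v\in V_0$, $u\in H$ and $\t\in\Theta$,
\begin{equation}\tag{H4}\label{H4}
|a_\t(v,u)-a'_\t(v,u)|\lesssim|\t|^2\|v\|\,\|u\|,\qquad
|a_\t(v,\tilde v)-a''_\t(v,\tilde v)|\lesssim|\t|^3\|v\|\,\|\tilde v\|.
\end{equation}
Finally,
\begin{equation}\tag{H5}\label{H5}
|b_\t(v,\tilde v)-b_0(v,\tilde v)|\lesssim|\t|\,\|v\|\,\|\tilde v\|,\qquad v,\tilde v\in V_0.
\end{equation}
These are the hypotheses of \cite{CKS}, rewritten in one norm, except that \eqref{lip} is needed only at the origin. The gap condition of \cite{CKS} at points $\t\ne0$ is contained in \eqref{H3}.

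For $v\in V_\star$, \eqref{H2} gives $a_\t[v]\lesssim\dist(v,V_\t)^2\to0$ as $0\ne\t\to0$. Hence $V_\star\subset V_0$ by \eqref{lip}, and so $V_\t^\star\subset V_\t$ for all $\t$. Fix any closed subspace $Z$ with $V_0=V_\star\dot+Z$, possibly of infinite dimension. By the closed graph theorem,
\begin{equation}\label{trans}
\|v\|+\|z\|\lesssim\|v+z\|,\qquad v\in V_\star,\ z\in Z.
\end{equation}
Fix also any family of \emph{transfer operators}, that is, linear bijections $\E:V_\star\to V^\star_\t$ with
\begin{equation}\label{E}
b_\t(\E v,\E\tilde v)=b_0(v,\tilde v),\qquad |b_\t(\E v,z)-b_0(v,z)|\lesssim|\t|\,\|v\|\,\|z\|,\qquad v,\tilde v\in V_\star,\ z\in Z.
\end{equation}
Such a family always exists (Proposition \ref{exist}). Since $b_\t=a_\t+b_\t$ on $V_\t$, the operators $\E$ and $\E^{-1}$ are uniformly bounded.

\section{Uniform approximation of the solution}\label{s3}

\subsection{Splitting of the test functions}

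\begin{lemma}\label{split}
For each $\t\in\Theta$, every $\phi\in H$ can be written as $\phi=\E\tilde v+\tilde z+w$, where $\tilde v\in V_\star$, $\tilde z\in Z$, $w\in H$ and
\begin{equation}\label{splitest}
\|\tilde v\|+\|\tilde z\|\lesssim\|\phi\|,\qquad |\t|\,\|\tilde z\|+\|w\|\lesssim a_\t[\phi]^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $\alpha=a_\t[\phi]^{1/2}$ and let $p$ be the component of $\phi$ orthogonal to $V^\star_\t$. Then $\|p\|\le\|\phi\|$ and $a_\t[p]=\alpha^2$. Moreover $|\t|\,\|p\|\lesssim\alpha$, by \eqref{H3} if $\t\neq0$ and trivially if $\t=0$.

Decompose $p=v_\star+\tilde z+w_0$ according to $H=V_\star\dot+Z\dot+W_0$. All three terms are $O(\|p\|)$, so $|\t|\,\|\tilde z\|\lesssim\alpha$. By \eqref{H1} and \eqref{lip},
\[
\|w_0\|^2\lesssim a_0[w_0]=a_0(p,w_0)\lesssim|a_\t(p,w_0)|+|\t|\,\|p\|\,\|w_0\|\lesssim\alpha\|w_0\|.
\]
By \eqref{H2}, $v_\star=v'+w'$ with $v'\in V^\star_\t$ and $\|w'\|\lesssim|\t|\,\|p\|\lesssim\alpha$. Take $w=w_0+w'$ and $\tilde v=\E^{-1}(\phi-p+v')$.
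\end{proof}

\subsection{The corrector and the limit problem}

Taking $|\t|=r$ in \eqref{H4} and using homogeneity shows that the forms $a'_\t$ and $a''_\t$ have norms $O(|\t|)$ and $O(|\t|^2)$. On $V_0\times V_0$, the two parts of \eqref{H4} then give $a'_\t=O(|\t|^2)$ as $\t\to0$, so $a'_\t$ vanishes there. By \eqref{H1} and the Riesz theorem in $W_0$, each $z\in Z$ thus has a unique corrector $N_\t z\in W_0$ with
\begin{equation}\label{cell}
a_0(N_\t z,u)=-a'_\t(z,u)\qquad\forall u\in H.
\end{equation}
It is linear in $z$ and in $\t\in\RR^n$, and $\|N_\t z\|\lesssim|\t|\,\|z\|$. The homogenised form
\[
\ah_\t(z,\tilde z)=a''_\t(z,\tilde z)-a_0(N_\t z,N_\t\tilde z),\qquad z,\tilde z\in Z,
\]
is bounded and is a homogeneous quadratic polynomial in $\t$.

\begin{lemma}\label{corr}
For $z,\tilde z\in Z$, $w\in H$, $\t\in\Theta$ and $\xi\in\RR^n$,
\begin{gather}
|a_\t(z+N_\t z,\tilde z+w)-\ah_\t(z,\tilde z)|\lesssim|\t|^2\|z\|\,\big(|\t|\,\|\tilde z\|+\|w\|\big),\label{cons}\\
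\ah_\xi[z]\gtrsim|\xi|^2\|z\|^2.\label{coer}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{H4} and \eqref{lip},
\begin{align*}
a_\t(z+N_\t z,w)&=a'_\t(z,w)+a_0(N_\t z,w)+O(|\t|^2\|z\|\,\|w\|),\\
a_\t(z+N_\t z,\tilde z)&=a''_\t(z,\tilde z)+\overline{a'_\t(\tilde z,N_\t z)}+O(|\t|^3\|z\|\,\|\tilde z\|).
\end{align*}
By \eqref{cell}, the main terms add up to $0$ in the first line and to $\ah_\t(z,\tilde z)$ in the second. This is \eqref{cons}.

Now let $\xi\ne0$ and $\t=t\xi$ with $t\downarrow0$. Let $v_t$ be the point of $V_\t$ nearest to $z+N_\t z$. The $v_t$ are bounded, so $\dist(v_t,V_\star)\to0$ by \eqref{H2}. Using \eqref{cons} with $\tilde z=z$ and $w=N_\t z$, then \eqref{H3} and \eqref{trans}, we obtain
\[
\ah_\xi[z]=\lim_{t\downarrow0}t^{-2}a_\t[z+N_\t z]\gtrsim|\xi|^2\liminf_{t\downarrow0}\|z+N_\t z-v_t\|^2\ge|\xi|^2\dist(z,V_\star)^2\gtrsim|\xi|^2\|z\|^2.\qedhere
\]
\end{proof}

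For $\xi\in\RR^n$, define the limit form on $V_0=V_\star\dot+Z$ by
\[
S_\xi(v+z,\tilde v+\tilde z)=\ah_\xi(z,\tilde z)+b_0(v+z,\tilde v+\tilde z).
\]
By \eqref{coer} and \eqref{trans},
\begin{equation}\label{S}
\|v\|^2+(1+|\xi|^2)\|z\|^2\lesssim S_\xi[v+z]\lesssim\|v\|^2+(1+|\xi|^2)\|z\|^2 .
\end{equation}
So for $\ell\in V_0^*$ the equation $S_\xi(v+z,\cdot)=\ell$ has a unique solution, and $\|v\|+\|z\|\lesssim\|\ell\|_*$. Testing the equation with $z$ gives $|\xi|^2\|z\|^2\lesssim\langle\ell,z\rangle-b_0(v+z,z)\lesssim\|\ell\|_*\|z\|$. Hence
\begin{equation}\label{apriori}
\|v\|+(1+|\xi|^2)\|z\|\lesssim\|\ell\|_*.
\end{equation}

\subsection{The main theorem}

\begin{theorem}[{\cite[Theorem 5.9]{CKS}}]\label{main}
Assume \eqref{lip} and \eqref{H1}--\eqref{H5}. Let $0<\ep<1$, $\t\in\Theta$ and $f\in H^*$, and let $u_{\ep,\t}$ solve \eqref{p}. There is a unique $v+z\in V_\star\dot+Z$ such that
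\begin{equation}\label{lim}
S_{\t/\ep}(v+z,\tilde v+\tilde z)=\langle f,\E\tilde v+\tilde z\rangle\qquad\forall\,\tilde v\in V_\star,\ \tilde z\in Z,
\end{equation}
and it satisfies
\begin{align}
A_{\ep,\t}\big[u_{\ep,\t}-(\E v+z+N_\t z)\big]&\lesssim\ep^2\|f\|_*^2,\label{est1}\\
(a_\t+b_\t)\big[u_{\ep,\t}-(\E v+z)\big]&\lesssim\ep^2\|f\|_*^2.\label{est2}
\end{align}
\end{theorem}

\begin{proof}
Unique solvability was shown above. Let $\|f\|_*=1$. Then \eqref{apriori} with $\xi=\t/\ep$ gives
\begin{equation}\label{sol}
\|v\|+\|z\|\lesssim1,\qquad|\t|\,\|z\|\lesssim\ep,\qquad|\t|^2\|z\|\lesssim\ep^2.
\end{equation}
Take any $\phi\in H$ with $A_{\ep,\t}[\phi]=1$, so that $\|\phi\|\lesssim1$ and $a_\t[\phi]\le\ep^2$. By Lemma \ref{split}, $\phi=\E\tilde v+\tilde z+w$ with
\begin{equation}\label{test}
\|\tilde v\|+\|\tilde z\|\lesssim1,\qquad|\t|\,\|\tilde z\|+\|w\|\lesssim\ep.
\end{equation}
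Put $U=\E v+z+N_\t z$. By \eqref{p} and \eqref{lim}, $A_{\ep,\t}(u_{\ep,\t},\phi)=S_{\t/\ep}(v+z,\tilde v+\tilde z)+\langle f,w\rangle$. Since $\E v$ and $\E\tilde v$ lie in the kernel of $a_\t$, it follows that
\begin{align*}
A_{\ep,\t}(U-u_{\ep,\t},\phi)
={}&\ep^{-2}\big\{a_\t(z+N_\t z,\tilde z+w)-\ah_\t(z,\tilde z)\big\}\\
&+\big\{b_\t(\E v+z,\E\tilde v+\tilde z)-b_0(v+z,\tilde v+\tilde z)\big\}\\
&+\big\{b_\t(\E v+z,w)+b_\t(N_\t z,\phi)-\langle f,w\rangle\big\}.
\end{align*}
We use \eqref{cons} in the first line, \eqref{E} and \eqref{H5} in the second, and boundedness in the third. Up to constants, the three lines are bounded in modulus by
\[
\ep^{-2}|\t|^2\|z\|\big(|\t|\,\|\tilde z\|+\|w\|\big),\qquad
|\t|\big(\|v\|\,\|\tilde z\|+\|z\|\,\|\tilde v\|+\|z\|\,\|\tilde z\|\big),\qquad
\|w\|+|\t|\,\|z\|.
\]
Each of these is $O(\ep)$ by \eqref{sol} and \eqref{test}. Taking the supremum over $\phi$ proves \eqref{est1}. Estimate \eqref{est2} follows, because $a_\t+b_\t\le A_{\ep,\t}$ and $\|N_\t z\|\lesssim|\t|\,\|z\|\lesssim\ep$.
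\end{proof}

\section{Approximation of the operators and of their spectra}\label{s4}

Let $\cH$ be a separable Hilbert space containing $H$ as a dense subspace. Let $d_\t$, $\t\in\Theta$, be uniformly equivalent inner products on $\cH$ with $d_\t[u]\le b_\t[u]$ for $u\in H$. In addition to the hypotheses of Section \ref{s2} we assume, as in \cite{CKS}, that
\begin{equation}\tag{H6}\label{H6}
\begin{gathered}
\text{$\E$ extends to a unitary operator from $(\cH,d_0)$ onto $(\cH,d_\t)$,}\\
\text{with $\mathcal E_0=I$ and $\|\mathcal E_{\t_1}-\mathcal E_{\t_2}\|_{\cH\to\cH}\lesssim|\t_1-\t_2|$.}
\end{gathered}
\end{equation}
Compactness of the embedding $H\subset\cH$ is needed only in Section \ref{s44}.

Let $\cH_0$ and $\cH_\star$ be the closures of $V_0$ and $V_\star$ in $(\cH,d_0)$. Denote by $\cL_{\ep,\t}$, $\mathbb L_\xi$ and $\mathbf B_\star$ the self-adjoint operators generated by $A_{\ep,\t}$ in $(\cH,d_\t)$, by $S_\xi$ in $\cH_0$, and by $b_0|_{V_\star}$ in $\cH_\star$, respectively. Their spectra lie in $[1,\infty)$.

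Let $R_\xi$ and $R_\infty$ be the operators $\mathbb L_\xi^{-1}$ and $\mathbf B_\star^{-1}$, extended by zero to the $d_0$-orthogonal complements of $\cH_0$ and $\cH_\star$. Thus $S_\xi(R_\xi g,\cdot)=d_0(g,\cdot)$ on $V_0$, and $b_0(R_\infty g,\cdot)=d_0(g,\cdot)$ on $V_\star$. Since $S_\xi$ is polynomial in $\xi$ and uniformly coercive, $R_\xi:\cH\to V_0$ is norm-continuous in $\xi$.

If $R_\xi g=v+z$, then $R_\xi g-R_\infty g$ is orthogonal to $V_\star$ in $H$ and differs from $z$ by an element of $V_\star$. Its norm is therefore at most $\|z\|$, and \eqref{apriori} yields
\begin{equation}\label{inf}
\|R_\xi-R_\infty\|_{\cH\to\cH}\lesssim(1+|\xi|^2)^{-1}.
\end{equation}

\subsection{The resolvents on the fibres}

\begin{theorem}[{\cite[Theorem 6.3]{CKS}}]\label{fibre}
For all $\t\in\Theta$ and $0<\ep<1$,
\[
\big\|\cL_{\ep,\t}^{-1}-\E R_{\t/\ep}\E^{-1}\big\|_{(\cH,d_\t)\to(\cH,d_\t)}\lesssim\ep.
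\]
\end{theorem}

\begin{proof}
Equip $V_0$ with the inner product $S_{\t/\ep}$, and define $G,E:V_0\to(\cH,d_\t)$ by
\[
G(v+z)=\E v+z,\qquad E(v+z)=\E(v+z).
\]
For $f=d_\t(g,\cdot)$, problem \eqref{lim} says that $v+z=G^*g$. Thus \eqref{est2} gives $\|\cL_{\ep,\t}^{-1}-GG^*\|\lesssim\ep$. By \eqref{H6}, $\|E\|\le1$ and $E^*=R_{\t/\ep}\E^{-1}$. By \eqref{H6} and \eqref{S},
\[
d_\t[(G-E)(v+z)]=d_\t[(I-\E)z]\lesssim|\t|^2\|z\|^2\lesssim\ep^2S_{\t/\ep}[v+z].
\]
Hence $\|G-E\|\lesssim\ep$, and so $\|GG^*-EE^*\|\lesssim\ep$.
\end{proof}

\subsection{The bivariate operator}

Write $\ah_\xi=\sum_{j,k}\ah_{jk}\xi_j\xi_k$ with bounded forms $\ah_{jk}$ on $Z$. For $U=u+v$ in $\mathbb D=H^1(\RR^n;Z)\dot+L^2(\RR^n;V_\star)$ put
\begin{equation}\label{Q}
Q[U]=\int_{\RR^n}\Big(\sum_{j,k}\ah_{jk}(\partial_ju,\partial_ku)+b_0[u+v]\Big)\,dx=\int_{\RR^n}S_\xi\big[\widehat U(\xi)\big]\,d\xi .
\end{equation}
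The hat denotes the unitary Fourier transform of Hilbert-space-valued functions. The second equality is Plancherel's theorem, as this transform commutes with bounded operators acting on the values.

By \eqref{S}, $\mathbb D$ consists of those $U\in L^2(\RR^n;V_0)$ for which the last integral is finite, and $Q$ is closed. The space $\mathbb D$ is dense in $L^2(\RR^n;\cH_0)$, since it contains the products of scalar test functions with vectors of $V_0$. The \emph{bivariate operator} $\cL$ is the self-adjoint operator in $L^2(\RR^n;\cH_0)$ generated by $Q$. Let $\mathcal P$ be the orthogonal projection of $\mathbb H=L^2(\RR^n;(\cH,d_0))$ onto $L^2(\RR^n;\cH_0)$.

For $h\in\mathbb H$, the function $U$ with $\widehat U(\xi)=R_\xi\widehat h(\xi)$ belongs to $\mathbb D$, because $S_\xi[R_\xi g]\le d_0[g]$. By \eqref{Q} it satisfies $Q(U,\cdot)=(h,\cdot)_{\mathbb H}$ on $\mathbb D$. Therefore
\begin{equation}\label{mult}
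\big(\cL^{-1}\mathcal Ph\big)^{\wedge}(\xi)=R_\xi\widehat h(\xi).
\end{equation}
The \emph{connecting operator} $\mathcal A_\ep:L^2(\Theta;(\cH,d_\t))\to\mathbb H$ of \cite{CKS} is defined by
\[
(\mathcal A_\ep g)^\wedge(\xi)=\ep^{n/2}\mathcal E_{\ep\xi}^{-1}g(\ep\xi)\quad\text{if }\ep\xi\in\Theta,\qquad(\mathcal A_\ep g)^\wedge(\xi)=0\quad\text{otherwise}.
\]
It is an isometry onto the functions with Fourier support in $\ep^{-1}\Theta$. Its adjoint is $(\mathcal A_\ep^*h)(\t)=\ep^{-n/2}\E\widehat h(\t/\ep)$.

\begin{theorem}[{\cite[Theorem 6.11]{CKS}}]\label{biv}
For $g\in L^2(\Theta;(\cH,d_\t))$ and almost every $\t\in\Theta$,
\[
d_\t\big[\cL_{\ep,\t}^{-1}g(\t)-(\mathcal A_\ep^*\cL^{-1}\mathcal P\mathcal A_\ep g)(\t)\big]\lesssim\ep^2d_\t[g(\t)].
\]
\end{theorem}

\begin{proof}
By \eqref{mult}, the subtracted term equals $\E R_{\t/\ep}\E^{-1}g(\t)$. Apply Theorem \ref{fibre}.
\end{proof}

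\subsection{The rate of convergence of the spectra}

We use two standard facts. First, the Hausdorff distance between the spectra of bounded self-adjoint operators $T$ and $T'$ is at most $\|T-T'\|$ \cite[Theorem V.4.10]{Kato}. Second, the spectrum of the direct integral over $\RR^n$, or over a cube, of a bounded norm-continuous family of self-adjoint operators is the closure of the union of their spectra (see \cite[Theorem XIII.85]{RS}). By \eqref{mult} and the second fact,
\[
\Sigma_0:=\Sp\cL=\overline{\bigcup_{\xi\in\RR^n}\Sp\mathbb L_\xi}.
\]
Let $\Sigma_\ep$ be the closure of $\bigcup_{\t\in\Theta}\Sp\cL_{\ep,\t}$. For a closed set $\Sigma\subset[1,\infty)$, let $\Sigma^{-1}$ denote the compact set $\{1/\mu:\mu\in\Sigma\}\cup\{0\}$.

\begin{theorem}[{\cite[Theorems 6.5 and 6.12]{CKS}}]\label{spec}
The Hausdorff distance between $\Sigma_\ep^{-1}$ and $\Sigma_0^{-1}$ is $O(\ep)$. If $V_0\ne\{0\}$, then each point $\lambda$ of either of the sets $\Sigma_\ep$, $\Sigma_0$ lies within $C\lambda^2\ep$ of the other, with $C$ independent of $\lambda$ and $\ep$.
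\end{theorem}

\begin{proof}
By Theorem \ref{fibre} and the unitarity of $\E$, the spectra of $\cL_{\ep,\t}^{-1}$ and $R_{\t/\ep}$ are $O(\ep)$-close. This accounts for all $\t\in\Theta$ and all $\xi\in\ep^{-1}\Theta$. Any other $\xi$ has $|\xi|>r/\ep$. Choosing $\t$ with $|\t|=r$, we then get $\|R_\xi-R_{\t/\ep}\|\lesssim\ep^2$ from \eqref{inf}. So the Hausdorff distance is at most $c\ep$ for some constant $c$.

If $2c\ep\lambda\le1$, the other set therefore contains a point $\mu$ with $|\lambda^{-1}-\mu^{-1}|\le c\ep\le(2\lambda)^{-1}$. Then $\mu\le2\lambda$ and $|\lambda-\mu|\le2c\lambda^2\ep$. If $2c\ep\lambda>1$, fix $0\ne x\in V_0$ and put $\Lambda=b_0[x]/d_0[x]$. The Rayleigh quotients of $\cL_{\ep,0}$ and $\mathbb L_0$ at $x$ equal $\Lambda$, so both sets meet $[1,\Lambda]$. The distance in question is then at most $\Lambda\lambda\le2c\Lambda\lambda^2\ep$.
\end{proof}

\subsection{Description of the limit spectrum}\label{s44}

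Suppose now that $H$ is compactly embedded in $\cH$. Let $\lambda^{(k)}_{\ep,\t}$, $\lambda_\xi^{(k)}$ and $\lambda_\star^{(k)}$ be the eigenvalues of $\cL_{\ep,\t}$, $\mathbb L_\xi$ and $\mathbf B_\star$, in increasing order and with multiplicities. We set them equal to $+\infty$ when $k$ exceeds the dimension of the space. The min-max principle and Theorem \ref{fibre} give
\[
\big|1/\lambda^{(k)}_{\ep,\t}-1/\lambda^{(k)}_{\t/\ep}\big|\lesssim\ep\qquad\text{uniformly in $k$ and $\t$.}
\]

For real $\lambda\notin\Sp\mathbf B_\star$ put $q=b_0-\lambda d_0$. By the Fredholm alternative, each $z\in Z$ determines a unique $z_\lambda\in z+V_\star$ such that $q(z_\lambda,\cdot)=0$ on $V_\star$. Define $\beta_\lambda[z]=-q[z_\lambda]$. When $Z$ is chosen as in \cite[Section 6.4]{CKS}, this is the form $\beta_\lambda$ of that paper.

\begin{theorem}[{\cite[Theorems 6.7 and 6.8]{CKS}}]\label{bands}
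One has
\[
\Sp\cL=\RR\cap\bigcup_{k\ge1}\big[\lambda_0^{(k)},\lambda_\star^{(k)}\big]
=\Sp\mathbf B_\star\cup\big\{\lambda\in\RR\setminus\Sp\mathbf B_\star:\ \beta_\lambda[z]\ge0\text{ for some }0\ne z\in Z\big\}.
\]
\end{theorem}

\begin{proof}
By the min-max principle, $\lambda_0^{(k)}\le\lambda_\xi^{(k)}\le\lambda_\star^{(k)}$. The number $1/\lambda_\xi^{(k)}$ is continuous in $\xi$, and by \eqref{inf} it tends to $1/\lambda_\star^{(k)}$ as $|\xi|\to\infty$. Only finitely many of the intervals meet a given bounded set. This proves the first equality, and shows that $\Sp\mathbf B_\star\subset\Sp\cL$.

The second equality is an inertia count for a Schur complement, in the spirit of \cite{Hay}. Let $\lambda\notin\Sp\mathbf B_\star$. Let $Y$ be the span of the eigenvectors of $\mathbf B_\star$ with eigenvalues below $\lambda$, and let $m=\dim Y$. By the first equality, $\lambda\in\Sp\cL$ if and only if $\lambda_0^{(m+1)}\le\lambda$, that is, if and only if $q\le0$ on some $(m+1)$-dimensional subspace of $V_0$. Every element of $V_0$ is uniquely of the form $v+z_\lambda$ with $v\in V_\star$ and $z\in Z$, and
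\[
q[v+z_\lambda]=q[v]-\beta_\lambda[z].
\]
If $\beta_\lambda[z]\ge0$ and $z\ne0$, then $Y\dot+\CC z_\lambda$ is such a subspace. Conversely, such a subspace contains some $v+z_\lambda\ne0$ with $v$ $d_0$-orthogonal to $Y$. For this vector $\beta_\lambda[z]\ge q[v]\ge0$, and $q[v]=0$ only if $v=0$. In particular $z\ne0$.
\end{proof}

\section{Example: high-contrast periodic inclusions}\label{s5}

Let $n\ge2$, $\square=(-\frac12,\frac12)^n$ and $\Theta=[-\pi,\pi]^n$. Let $B$ be a Lipschitz open set with $\overline B\subset\square$, such that $M=\square\setminus\overline B$ is connected. The periodic coefficient $\sigma_\ep$ equals $\sigma_1$ in $M$ and $\ep^2\sigma_2$ in $B$, where $\sigma_1$ and $\sigma_2$ are measurable, bounded, uniformly positive Hermitian matrices. The scaled Gelfand transform
\[
(\mathcal U_\ep F)(\t,y)=\Big(\frac{\ep}{2\pi}\Big)^{n/2}\sum_{m\in\ZZ^n}F(\ep y+\ep m)\,e^{-\i\t\cdot(y+m)}
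\]
is unitary from $L^2(\RR^n)$ onto $L^2(\Theta\times\square)$. It takes $\cL_\ep+I$ to the direct integral of the operators $\cL_{\ep,\t}$ corresponding to $H=H^1_{per}(\square)$, $\cH=L^2(\square)$, $d_\t[u]=\int_\square|u|^2$ and
\[
a_\t[u]=\int_M\sigma_1\nabla_\t u\cdot\overline{\nabla_\t u},\qquad
b_\t[u]=\int_B\sigma_2\nabla_\t u\cdot\overline{\nabla_\t u}+\int_\square|u|^2,\qquad\nabla_\t=\nabla+\i\t.
\]
These forms are polynomial in $\t$, and $a_\t+b_\t$ is uniformly equivalent to the square of the $H^1$ norm. Hence \eqref{lip} and \eqref{H5} hold, and $\cL_{\ep,\t}^{-1}$ is norm-continuous in $\t$.

We check the other hypotheses using, as in \cite{Zh05,CKS}, an extension operator $X:H^1(M)\to H^1(\square)$ with $\|\nabla Xu\|_{L^2(\square)}\lesssim\|\nabla u\|_{L^2(M)}$. To obtain it, subtract the mean of $u$, apply a bounded Sobolev extension, add the mean back, and use the Poincar\'e inequality in $M$.

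For $u\in H$, put $\psi=e^{-\i\t\cdot y}X(e^{\i\t\cdot y}u)\in H$ and $c=\int_\square\psi$. Then $u-\psi\in H^1_0(B)$. Since $|2\pi m+\t|\ge\pi|m|$ for $m\in\ZZ^n$, the Fourier series of $\psi$ gives
\[
|\t|\,|c|+\|\psi-c\|_{H^1(\square)}\lesssim\|\nabla_\t\psi\|_{L^2(\square)}\lesssim a_\t[u]^{1/2}.
\]
It follows that $V_\t=H^1_0(B)$ for $\t\ne0$, that $V_0=H^1_0(B)\dot+\CC$, and that \eqref{H1} and \eqref{H3} hold. Condition \eqref{H2} is trivial with $V_\star=H^1_0(B)$, and we take $Z=\CC$. Elements of $V_0$ are constant in $M$, so \eqref{H4} holds with
\[
a'_\t(v,u)=\int_M\i v\,\sigma_1\t\cdot\overline{\nabla u},\qquad a''_\t(v,\tilde v)=\int_M(\sigma_1\t\cdot\t)\,v\overline{\tilde v}.
\]
By \eqref{cell},
\[
\ah_\xi[1]=\min_{\psi\in H}\int_M\sigma_1(\xi+\nabla\psi)\cdot\overline{(\xi+\nabla\psi)}=:\sigma^{\rm hom}\xi\cdot\xi ,
\]
with $\sigma^{\rm hom}$ real and symmetric.

Let $\E$ be multiplication by $e^{-\i\t\cdot\tau(y)}$, where $\tau(y)=y$ in $B$, and in $M$ either $\tau(y)=y$ or $\tau(y)=0$. These are the two choices considered in \cite{CKS}. Condition \eqref{H6} is evident. Condition \eqref{E} follows from \eqref{H5}, since $\nabla_\t\E v=\E\nabla v$ and $\|\E v-v\|\lesssim|\t|\,\|v\|$ for $v\in H^1_0(B)$.

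Consequently $\cL=\cL_0+I$, where $\cL_0$ is the two-scale operator in $L^2(\RR^n)\dot+L^2(\RR^n\times B)$ with the form
\[
\int_{\RR^n}\sigma^{\rm hom}\nabla u\cdot\overline{\nabla u}\,dx+\int_{\RR^n}\int_B\sigma_2\nabla_yv\cdot\overline{\nabla_yv}\,dy\,dx,\qquad u\in H^1(\RR^n),\ v\in L^2(\RR^n;H^1_0(B)).
\]
Let $\mathcal D=\mathbf B_\star-I$, which is the Dirichlet operator $-\nabla\cdot\sigma_2\nabla$ in $B$. For $z=1$ we have $z_{\lambda+1}=1+\lambda(\mathcal D-\lambda)^{-1}1$. So $\beta_{\lambda+1}[1]$ is Zhikov's function
\[
\beta_B(\lambda)=\lambda+\lambda^2\int_B(\mathcal D-\lambda)^{-1}1\,dy .
\]
Finally put $\mathcal J_\ep=\mathcal A_\ep\mathcal U_\ep$. Integrating in $\t$ shows that, for $F\in C_0^\infty(\RR^n)$,
\[
(\mathcal J_\ep F)(x,y)=\sum_{m\in\ZZ^n}F(\ep y+\ep m)\,{\rm Sinc}\Big(\frac x\ep+\tau(y)-y-m\Big),\qquad{\rm Sinc}(s)=\prod_{j=1}^n\frac{\sin\pi s_j}{\pi s_j}.
\]
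This is the translated two-scale interpolation operator of \cite{CKS}; the version without translation goes back to \cite{Well}. Theorems \ref{biv}, \ref{spec} and \ref{bands} now give the following.

\begin{theorem}[{\cite[Theorems 7.10 and 7.14]{CKS}}]
Estimate \eqref{intro1} holds for $0<\ep<1$. Each point $\lambda$ of either of the sets $\Sp\cL_\ep$, $\Sp\cL_0$ lies within $C(1+\lambda)^2\ep$ of the other, and
\[
\Sp\cL_0=\Sp\mathcal D\cup\{\lambda\in\RR\setminus\Sp\mathcal D:\ \beta_B(\lambda)\ge0\}.
\]
\end{theorem}

\appendix
\section{Existence of the transfer operators}\label{app}

The construction is by polar decomposition, as in \cite[Appendix A]{CKS}.

\begin{proposition}\label{exist}
Under the hypotheses of Section \ref{s2} there are linear bijections $\E:V_\star\to V^\star_\t$ satisfying \eqref{E}.
\end{proposition}

\begin{proof}
Let $\Pi_\t$ be the orthogonal projection of $H$ onto $V^\star_\t$. By \eqref{H2}, $\Pi_{\t_1}\Pi_{\t_2}=I+O(|\t_1-\t_2|)$ on $V^\star_{\t_1}$, and likewise with the indices exchanged. So $\Pi_{\t_2}:V^\star_{\t_1}\to V^\star_{\t_2}$ is an isomorphism when $\t_1$ and $\t_2$ are close. Since $\Theta$ is connected, all the spaces $V^\star_\t$ have the same Hilbert dimension. There is thus a unitary map $(V_\star,b_0)\to(V^\star_\t,b_\t)$, and any such map satisfies \eqref{E} when $|\t|$ is bounded below.

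For small $\t$, regard $T=\Pi_\t|_{V_\star}$ as an isomorphism between these two Hilbert spaces. We have $\|Tv-v\|\lesssim|\t|\,\|v\|$, so \eqref{H5} gives $T^*T=I+O(|\t|)$. Then $\E=T(T^*T)^{-1/2}$ is unitary and $\|\E v-v\|\lesssim|\t|\,\|v\|$. Another use of \eqref{H5} gives \eqref{E}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDG} E. Bonhomme, M. Duerinckx, A. Gloria, Homogenization of the stochastic double-porosity model, arXiv:2502.02847.

\bibitem{CPV} M. Cherdantsev, A. Piatnitski, I. Vel\v{c}i\'c, Homogenisation and spectral convergence of high-contrast convolution type operators, arXiv:2507.02638.

\bibitem{ChCo} K. D. Cherednichenko, S. Cooper, Resolvent estimates for high-contrast elliptic problems with periodic coefficients, Arch. Ration. Mech. Anal. 219 (2016), 1061--1086.

\bibitem{ChDO} K. Cherednichenko, S. D'Onofrio, Operator-norm convergence estimates for elliptic homogenisation problems on periodic singular structures, arXiv:1801.02097.

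\bibitem{ChErKi} K. D. Cherednichenko, Yu. Yu. Ershova, A. V. Kiselev, Effective behaviour of critical-contrast PDEs: micro-resonances, frequency conversion, and time dispersive properties. I, arXiv:1808.03961.

\bibitem{CK} S. Cooper, I. Kamotski, Quantitative high-contrast homogenisation of composite media with highly anisotropic fibres, arXiv:2611.18354.

\bibitem{CKS} S. Cooper, I. V. Kamotski, V. P. Smyshlyaev, Quantitative multiscale operator-type approximations for asymptotically degenerating spectral problems, arXiv:2307.13151.

\bibitem{Hay} E. V. Haynsworth, Determination of the inertia of a partitioned Hermitian matrix, Linear Algebra Appl. 1 (1968), 73--81.

\bibitem{HeLi} R. Hempel, K. Lienau, Spectral properties of periodic media in the large coupling limit, Comm. Partial Differential Equations 25 (2000), 1445--1470.

\bibitem{Kato} T. Kato, Perturbation Theory for Linear Operators, 2nd ed., Springer, 1976.

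\bibitem{LZ} Y.-S. Lim, J. \v{Z}ubrini\'c, An operator-asymptotic approach to periodic homogenization for equations of linearized elasticity, arXiv:2308.00594.

\bibitem{RS} M. Reed, B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, 1978.

\bibitem{Well} N. Wellander, The two-scale Fourier transform approach to homogenization; periodic homogenization in Fourier space, Asymptot. Anal. 62 (2009), 1--40.

\bibitem{Zh00} V. V. Zhikov, On an extension of the method of two-scale convergence and its applications, Sb. Math. 191 (2000), 973--1014.

\bibitem{Zh05} V. V. Zhikov, On spectrum gaps of some divergent elliptic operators with periodic coefficients, St. Petersburg Math. J. 16 (2005), 773--790.

\bibitem{ZhP} V. V. Zhikov, S. E. Pastukhova, On operator estimates for some problems in homogenization theory, Russ. J. Math. Phys. 12 (2005), 515--524.

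\end{thebibliography}

\end{document}
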